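# Transverse circles in real flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the flag manifolds of real semisimple Lie groups in which every transverse circle is locally maximally transverse. This answers a question of Evans and Riestenberg, who treated the split groups. For a non-split simple group, the answer is positive exactly when the group is Hermitian of tube type and odd rank and the flag manifold projects to the Shilov boundary. In every positive case, all compact transverse sets embed in a circle. In every other case, there is a transverse 2-sphere.

## 1. Introduction

The limit set of an Anosov subgroup [L, GW] is a copy of its Gromov boundary in a flag manifold, and its points are pairwise transverse. Restrictions on the topology of transverse sets therefore restrict the groups that have Anosov representations. In particular, if a transverse circle can never be enlarged locally, then Anosov subgroups are virtually free groups or surface groups.

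Such restrictions were found by Tsouvalas [T] and Dey [D] for special linear groups, by Dey–Greenberg–Riestenberg [DGR] and Pozzetti–Tsouvalas [PT] for symplectic groups, and by Kineider–Troubat [KT] for orthogonal groups. Evans and Riestenberg [ER] then asked, for an arbitrary real semisimple group:

> In which self-opposite flag manifolds is every transverse circle locally maximally transverse?

They studied the split groups and left the non-split case open. More recently, Kassel and Nolte [KN] found further restrictions on Anosov subgroups, for three Hermitian types and for split $E_7$. They also pointed out that the $E_7$ entry in the classification of [ER] needs to be corrected.

This paper has three aims.

1. We answer the question for all real semisimple groups (§1.1).
2. We characterize the positive cases intrinsically and describe all their compact transverse sets (§1.2).
3. We determine when transversality alone forces a hyperbolic group to be virtually free or a surface group (§1.3).

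### 1.1. Transverse circles

Let $\mathfrak g$ be a real semisimple Lie algebra, and let $G$ be the **simply connected** Lie group with Lie algebra $\mathfrak g$. Fix a Cartan subspace $\mathfrak a$ and a set $\Delta$ of simple restricted roots, numbered as in [B].

An element $Z\in\mathfrak g$ is *hyperbolic* if $\operatorname{ad}Z$ is diagonalizable over $\mathbf R$. We then write $\mathfrak p_Z$ for the sum of the eigenspaces with eigenvalue $\ge0$. We write $\Theta(Z)$ for the set of simple roots that do not vanish on the dominant conjugate of $Z$. The conjugacy class of $\mathfrak p_Z$ is the flag manifold $\mathcal F_Z=\mathcal F_{\Theta(Z)}$.

We call $Z$ *symmetric* if it is conjugate to $-Z$. A set $\Theta\subset\Delta$ is *self-opposite* if $\Theta=\Theta(Z)$ for some symmetric $Z$. In this case, put $x_\pm=\mathfrak p_{\pm Z}\in\mathcal F_\Theta$. Two flags $x,y$ are *transverse*, written $x\pitchfork y$, if $(x,y)$ lies in the $G$-orbit of $(x_+,x_-)$. Equivalently, they are opposite parabolic subalgebras.

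**Definition 1.1.**

(i) A subset $\Lambda\subset\mathcal F_\Theta$ is *transverse* if any two distinct points of it are transverse.

(ii) A transverse set $\Lambda$ is *locally maximally transverse* if it has a neighborhood in which no point outside $\Lambda$ is transverse to every point of $\Lambda$.

(iii) The pair $(\mathfrak g,\Theta)$ is *obstructed* if some simple ideal of $\mathfrak g$, together with the roots of $\Theta$ that belong to it, appears in Table 1.

| | simple algebra | condition on $\Theta$ |
|---|---|---|
| (a) | $\mathfrak{sl}(n,\mathbf R)$, $n\equiv2 \bmod 4$ | $\alpha_{n/2}\in\Theta$ |
| (b) | $\mathfrak{so}(q+1,q)$, $q\equiv1,2\bmod4$ | $\alpha_q\in\Theta$ |
| (c) | $\mathfrak{sp}(2q,\mathbf R)$ | $\alpha_j\in\Theta$ for some odd $j$ |
| (d) | $\mathfrak{so}(q,q)$, $q\equiv2\bmod4$, $q\ge6$ | $\alpha_{q-1}\in\Theta$ or $\alpha_q\in\Theta$ |
| (e) | $\mathfrak e_{7(7)}$ | $\Theta$ meets $\{\alpha_2,\alpha_5,\alpha_7\}$ |
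| (f) | $\mathfrak{su}(q,q)$ or $\mathfrak{so}^*(4q)$ with $q\ge3$ odd; $\mathfrak e_{7(-25)}$ | the long simple root lies in $\Theta$ |
| (g) | $\mathfrak{sl}(n,\mathbf R)$, $n\equiv3,4,5\bmod8$ | $\Theta=\Delta$ |

*Table 1. The obstructed pairs with $\mathfrak g$ simple.*

**Theorem A.** *Let $\mathfrak g$ be a real semisimple Lie algebra, and let $\Theta\neq\emptyset$ be self-opposite. If $(\mathfrak g,\Theta)$ is obstructed, then every transverse circle in $\mathcal F_\Theta$ is locally maximally transverse. Otherwise, $\mathcal F_\Theta$ contains a transverse $2$-sphere, and the equator of this sphere is not locally maximally transverse.*

For an illustration, take $\mathfrak g=\mathfrak{su}(q,q)$, and let $\Theta$ consist of the long simple root. Then $\mathcal F_\Theta=\mathrm U(q)$, and $u\pitchfork u'$ means $\det(u-u')\ne0$. If $q$ is even, the unit quaternions acting on $\mathbf C^q=\mathbf H^{q/2}$ form a transverse 3-sphere. If $q$ is odd, the theorem says that no transverse circle can be enlarged locally.

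The following special case is the one left open in [ER].

**Corollary B.** *Let $\mathfrak g$ be simple, noncompact and non-split. If $\mathfrak g$ is not in row (f), then its full flag manifold contains a transverse $2$-sphere. If $\mathfrak g$ is in row (f), then the transverse circles in $\mathcal F_\Theta$ are all locally maximally transverse if and only if $\Theta$ contains the long simple root.*

**Remark 1.2.** The obstructions in Table 1 are essentially known. Rows (a)–(d) come from [T, DGR, PT, KT]. The root $\alpha_7$ in row (e) comes from [ER]. The rest of row (e), and row (f), come from [KN, Theorem G], which states the consequence for Anosov groups. Row (g) is due to Dey [D], with a computer verification for $n=5$.

The main new assertion of Theorem A is that this list is complete. Our constructions combine the quaternionic 3-spheres of [ER] along subalgebras, as that paper does for split groups. We include the split cases in the proof, so we do not rely on the classification in [ER].

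### 1.2. Property (I) and compact transverse sets

The stabilizer of $x_\pm$ in $G$ is $P_\pm=L\ltimes U_\pm$. Here $L$ is the centralizer of $Z$, and $U_\pm$ is the connected group whose Lie algebra is the nilradical of $\mathfrak p_{\pm Z}$. Let $\mathcal C_x$ denote the open set of flags transverse to $x$. The group $U_-$ acts simply transitively on $\mathcal C_{x_-}$, so every $\mathcal C_x$ is contractible.

The open set
$$U^{\pitchfork}=\{u\in U_-\mid ux_+\pitchfork x_+\}$$
is invariant under $u\mapsto u^{-1}$. The flag manifold has *Property (I)* if this involution preserves no connected component of $U^{\pitchfork}$. The property was introduced in [D] and named in [DGR].

**Theorem C.** *Under the hypotheses of Theorem A, the following are equivalent.*

1. *The pair $(\mathfrak g,\Theta)$ is obstructed.*
2. *No element $g\in G$ exchanges $x_+$ and $x_-$ and has $g^2$ in the identity component $L^0$.*
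3. *$\mathcal F_\Theta$ has Property (I).*
4. *Every transverse circle in $\mathcal F_\Theta$ is locally maximally transverse.*
5. *Every compact transverse subset of $\mathcal F_\Theta$ embeds in $S^1$.*
6. *$\mathcal F_\Theta$ contains no transverse $2$-sphere.*

Thus there is no intermediate behavior. For example, if a flag manifold contains a transverse tripod, then it contains a transverse 2-sphere. Statement (5) is an analogue of Mairhuber's theorem on Haar systems [M].

### 1.3. Hyperbolic groups

**Corollary D.** *The pair $(\mathfrak g,\Theta)$ is obstructed if and only if every hyperbolic group whose Gromov boundary embeds in $\mathcal F_\Theta$ as a transverse set is virtually a free group or a closed surface group.*

*Proof.* Suppose that the pair is obstructed and that the group is not virtually free. Its boundary contains a circle by Bonk–Kleiner [BK]. By Theorem C(5), the boundary is therefore a circle. The group is then virtually a surface group, by the theorem of Tukia, Gabai and Casson–Jungreis (see [KB, Theorem 5.4]).

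If the pair is not obstructed, Theorem A embeds the boundary of any closed hyperbolic 3-manifold group as a transverse set. ∎

**Remark 1.3.** No equivariance is required in Corollary D. We do not claim that our spheres are limit sets of Anosov subgroups. The corollary shows that, outside Table 1, any proof that Anosov subgroups are virtually free or surface groups must use more than the transversality of their limit sets.

**Outline of this paper.** In Section 2 we prove that obstructed pairs have Property (I). In Section 3 we derive the consequences for transverse sets. Section 4 constructs the spheres, and Section 5 completes the proofs of Theorems A and C. Section 6 discusses global maximality.

## 2. Exchanging two transverse flags

An *exchange path* is a path $(x_t,y_t)$, $0\le t\le1$, of transverse pairs with $(x_1,y_1)=(y_0,x_0)$. It *lies in* $\mathcal C_z$ if all the flags $x_t$ and $y_t$ do.

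**Lemma 2.1.** *For any flag $z$, Property (I) holds if and only if no exchange path lies in $\mathcal C_z$.*

*Proof.* We may take $z=x_-$. The map $(a,u)\mapsto(ax_+,aux_+)$ identifies $U_-\times U^{\pitchfork}$ with the space of transverse pairs in $\mathcal C_z$. Exchanging the two flags becomes the map $(a,u)\mapsto(au,u^{-1})$. Since $U_-$ is connected, the exchange preserves a component if and only if inversion preserves a component of $U^{\pitchfork}$. These spaces are manifolds, so their components are path connected. ∎

**Proposition 2.2.** *If Property (I) fails, then some $g\in G$ exchanges $x_+$ and $x_-$ and satisfies $g^2\in L^0$.*

*Proof.* By Lemma 2.1, there is an exchange path $(x_t,y_t)$ in some $\mathcal C_z$. After translating the path and $z$, we may assume that it starts at $(x_+,x_-)$.

The space of transverse pairs is $G/L$. Lift the path to a path $g_t$ in $G$ with $g_0=1$, and put $g=g_1$. Then $g$ exchanges $x_+$ and $x_-$, so $g^2\in L$.

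Follow the path $g_t$ by the path $g_tg$. This gives a path from $1$ to $g^2$. Since $g_tgx_+=g_tx_-=y_t$, its image in $\mathcal F_\Theta=G/P_+$ is the loop formed by $x_t$ followed by $y_t$. This loop lies in the contractible set $\mathcal C_z$. By homotopy lifting, $g^2$ lies in the identity component $L^0U_+$ of $P_+$. Hence $g^2\in L^0$. ∎

The main result of this section is the following.

**Theorem 2.3.** *If $(\mathfrak g,\Theta)$ is obstructed, then no $g\in G$ exchanges $x_+$ and $x_-$ and satisfies $g^2\in L^0$.*

The group $G$, the subgroup $L$ and the flag manifold are products over the simple ideals. We may therefore assume that $\mathfrak g$ is simple.

### 2.1. Proof of Theorem 2.3 in rows (a)–(f)

We use symplectic representations, as in [T, PT, KN].

**Lemma 2.4.** *In rows (a)–(f), there are a real representation $V$ of $G$, an invariant symplectic form $\omega$ on $V$, and an equivariant map $\xi:\mathcal F_\Theta\to\mathbf P(V)$ such that $\omega$ pairs $\xi(x)$ and $\xi(y)$ nontrivially whenever $x\pitchfork y$.*

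*Proof.* Let $\alpha\in\Theta$ be a root specified in the table, and let $\mathfrak p\supset\mathfrak p_Z$ be the corresponding maximal parabolic subalgebra. Its complexification is the maximal parabolic attached to a single node $\beta$ of the Dynkin diagram of $\mathfrak g_{\mathbf C}$. In the split cases, $\beta=\alpha$. In row (f), $\beta$ is, respectively, the middle node of $A_{2q-1}$, a half-spin node of $D_{2q}$, or node 7 of $E_7$.

In every case, the fundamental representation $V_{\mathbf C}$ of highest weight $\varpi_\beta$ is self-dual. Its invariant bilinear form is alternating if and only if $\langle\varpi_\beta,2\rho^\vee\rangle$ is odd, where $2\rho^\vee$ is the sum of the positive coroots [B, VIII, §7.5]. The values are as follows.

| type | node | $\langle\varpi_\beta,2\rho^\vee\rangle$ |
|---|---|---|
| $A_{2r-1}$ | $r$ | $r^2$ |
| $B_r$ | $r$ | $r(r+1)/2$ |
| $C_r$ | $j$ | $j(2r-j)$ |
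| $D_r$ | $r-1$ or $r$ | $r(r-1)/2$ |
| $E_7$ | $2,5,7$ | $49,75,27$ |

They are odd in all the cases under consideration.

The highest weight line is the only $\mathfrak p$-invariant line in $V_{\mathbf C}$. The complex conjugate representation of $\mathfrak g$ also has a $\mathfrak p$-invariant line, so its highest weight is a multiple of $\varpi_\beta$. It has the same dimension as $V_{\mathbf C}$, so it is isomorphic to $V_{\mathbf C}$.

There is thus an antilinear intertwiner $J$ of $V_{\mathbf C}$. It preserves the highest weight line, so the scalar $J^2$ is positive. After rescaling, $J$ defines a real form $V$ in which this line is real. The invariant alternating form is unique up to scale, so we may take it real on $V$.

Let $\xi(x)$ be the unique line preserved by the parabolic subalgebra $x$. The lines $\xi(x_+)$ and $\xi(x_-)$ are the highest and lowest weight lines, and these pair nontrivially. Equivariance gives the same conclusion for every transverse pair. ∎

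Now suppose that $g$ exchanges $x_+$ and $x_-$. Let $v$ span $\xi(x_+)$. Then $\omega(v,gv)\ne0$, and $g^2v=\lambda v$ for some real $\lambda$. We have
$$\omega(v,gv)=\omega(gv,g^2v)=-\lambda\,\omega(v,gv),$$
so $\lambda=-1$. The connected group $L^0$ acts on $\xi(x_+)$ by positive scalars. Hence $g^2\notin L^0$. ∎

### 2.2. Proof of Theorem 2.3 in row (g)

The congruence that appears here also appears in the crossing rule of Friedland–Robbin–Sylvester [FRS] for real symmetric matrices.

For $n\ge3$, the group $G$ is the double cover of $\mathrm{SL}(n,\mathbf R)$, and the preimage of $\mathrm{SO}(n)$ is $\mathrm{Spin}(n)$. The group $L^0$ maps isomorphically onto the group of positive diagonal matrices of determinant one.

Suppose that $g$ exchanges $x_+$ and $x_-$ and that $g^2\in L^0$. The image of $g$ is an antidiagonal matrix. Write $g=ka$, where $a\in L^0$ and $k\in\mathrm{Spin}(n)$ has antidiagonal image. Since $k$ normalizes $L^0$, we get
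$$k^2\in L^0\cap\mathrm{Spin}(n)=\{1\}.$$

The image of $k$ is therefore an orthogonal involution of determinant one. Let $e_1,\dots,e_d$ be an orthonormal basis of its $(-1)$-eigenspace, so that $d$ is even. In the Clifford algebra, $k=\pm e_1\cdots e_d$, and hence $k^2=(-1)^{d/2}$. Thus $4$ divides $d$.

The trace of the involution is $n-2d$. On the other hand, an antidiagonal orthogonal matrix has trace $0$ or $\pm1$. Hence $n\equiv0,\pm1\bmod8$, which is not the case in row (g). ∎

## 3. Transverse sets in flag manifolds with Property (I)

Throughout this section, $\mathcal F_\Theta$ has Property (I). The first proposition is known [D, DGR]. We give a short proof using exchange paths.

**Proposition 3.1.** *Every transverse circle is locally maximally transverse.*

*Proof.* Suppose that a transverse circle $\Lambda$ is not. By compactness, some point of $\Lambda$ is a limit of flags that are transverse to every point of $\Lambda$. Parametrize $\Lambda$ by $c:\mathbf R/4\mathbf Z\to\Lambda$ so that this point is $c(0)$.

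Choose a path connected neighborhood $N$ of $c(0)$ contained in $\mathcal C_{c(-1)}\cap\mathcal C_{c(1)}\cap\mathcal C_{c(2)}$. Choose $y\in N$ transverse to all of $\Lambda$. Move one flag at a time as follows:
$$(c(-1),c(1))\to(c(0),c(1))\to(y,c(1))\to(y,c(-1))\to(c(0),c(-1))\to(c(1),c(-1)).$$
The second and fourth moves take place in $N$, and the others along $c([-1,1])$. The two flags remain transverse throughout. This is an exchange path in $\mathcal C_{c(2)}$, contrary to Lemma 2.1. ∎

**Proposition 3.2.** *Every compact transverse set $\Lambda$ embeds in $S^1$.*

*Proof.* We first show that every proper closed subset $K\subset\Lambda$ embeds in $\mathbf R$.

Choose $z\in\Lambda\setminus K$, so that $K\subset\mathcal C_z$. By Lemma 2.1, exchanging the two flags acts freely on the set of components of the space of transverse pairs in $\mathcal C_z$. Choose one component from each orbit. For distinct $x,y\in K$, define $f(\{x,y\})=x$ if $(x,y)$ lies in a chosen component, and $f(\{x,y\})=y$ otherwise. Put $f(\{x\})=x$.

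The map $f$ is a continuous selection on the subsets of $K$ with at most two points. By a theorem of van Mill and Wattel [vMW], the topology of a compact Hausdorff space with such a selection is induced by a linear order. A compact metrizable ordered space embeds in $\mathbf R$. This proves the assertion.

If $\Lambda$ is disconnected, it is a disjoint union of two proper closed subsets, and so it embeds in $\mathbf R$. We may therefore assume that $\Lambda$ is connected and has more than one point.

Fix a metric on $\Lambda$. Let $B\ne\Lambda$ be a closed ball of radius $r$ about a point $x$. By the boundary bumping theorem [N, Chapter V], every component of $B$ meets the boundary of $B$. The components that meet the concentric ball of radius $r/2$ therefore have diameter at least $r/2$.

Under an embedding $B\to\mathbf R$, these components become disjoint intervals. Their lengths are bounded below, because the inverse of the embedding is uniformly continuous. So there are only finitely many of them, and the component of $x$ in $B$ is a neighborhood of $x$. It follows that $\Lambda$ is locally connected.

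Finally, $\Lambda$ contains no tripod, since a slightly smaller tripod would be a proper closed subset that does not embed in $\mathbf R$. A nondegenerate locally connected continuum without tripods is an arc or a circle [N, Chapter VIII]. ∎

## 4. Construction of transverse spheres

The goal of this section is to prove the following.

**Theorem 4.1.** *If $\Theta\neq\emptyset$ is self-opposite and $(\mathfrak g,\Theta)$ is not obstructed, then $\mathcal F_\Theta$ contains a transverse $2$-sphere.*

In §4.1 we reduce the theorem to finding suitable subalgebras of $\mathfrak g$. In §§4.2–4.5 we find them. For the restricted root systems and multiplicities of the simple algebras, see [H, Chapter X].

### 4.1. Blocks

A continuous map $S^2\to\mathcal F_\Theta$ is *transverse* if it sends distinct points to transverse flags. If $\Theta\ne\emptyset$, such a map is injective, and its image is a transverse sphere. If $\Theta=\emptyset$, the flag manifold is a point and the constant map is transverse.

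For self-opposite sets $\Theta'\subset\Theta$, the projection $\mathcal F_\Theta\to\mathcal F_{\Theta'}$ preserves transversality. In a product of flag manifolds, transversality is checked factor by factor. Therefore a product of transverse maps with common domain $S^2$ is transverse. In particular, it suffices to prove Theorem 4.1 for simple $\mathfrak g$.

**Definition 4.2.** A real semisimple Lie algebra is a *block* if every hyperbolic element $Z$ in it is symmetric and admits a transverse map $S^2\to\mathcal F_Z$.

A direct sum of blocks is a block. If the Weyl group contains $-1$, it suffices to check the definition for one regular $Z$, that is, for the full flag manifold.

**Lemma 4.3.** *Let $\mathfrak h\subset\mathfrak g$ be a block, and let $Z\in\mathfrak h$ be hyperbolic. Let $\Theta\subset\Theta(Z)$ be self-opposite, where $\Theta(Z)$ is computed in $\mathfrak g$. Then there is a transverse map $S^2\to\mathcal F_\Theta$.*

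*Proof.* Since $\mathfrak h$ is semisimple, $Z$ is hyperbolic in $\mathfrak g$. Let $\phi:H\to G$ be the induced homomorphism of simply connected groups. Choose $w\in H$ with $\operatorname{Ad}(w)Z=-Z$. Then $\phi(w)$ also sends $Z$ to $-Z$, so $Z$ is symmetric in $\mathfrak g$.

The stabilizer of $\mathfrak p^{\mathfrak h}_Z$ in $H$ is generated by the centralizer of $Z$ and the exponentials of the positive eigenspaces of $\operatorname{ad}Z$. Its image under $\phi$ therefore stabilizes $\mathfrak p_Z^{\mathfrak g}$. Hence
$$h\cdot\mathfrak p^{\mathfrak h}_Z\longmapsto\phi(h)\cdot\mathfrak p^{\mathfrak g}_Z$$
is a well-defined equivariant map. Taking $h=w$ shows that it sends $\mathfrak p^{\mathfrak h}_{-Z}$ to $\mathfrak p^{\mathfrak g}_{-Z}$. So it preserves transversality. Compose it with a transverse map from $S^2$ and with the projection to $\mathcal F_\Theta$. ∎

The 3-spheres in parts (ii) and (iii) of the next lemma are those of Evans–Riestenberg [ER].

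**Lemma 4.4.** *The following algebras are blocks:*

*(i) the simple algebras of real rank one other than $\mathfrak{sl}(2,\mathbf R)$;*

*(ii) $\mathfrak{so}(4,q)$ for $1\le q\le4$;*

*(iii) the split algebra $\mathfrak g_2$.*

*Proof.* In each case, the Weyl group contains $-1$.

(i) The full flag manifold is a sphere of dimension at least two, and any two distinct points of it are transverse.

(ii) Give $\mathbf H\oplus\mathbf R^q$ the quadratic form $|h|^2-|f|^2$. The minimal parabolic subalgebras are the stabilizers of chains $V_1\subset\dots\subset V_q$ of isotropic subspaces with $\dim V_j=j$.

Two chains $(V_j)$ and $(V'_j)$ give opposite subalgebras if the form pairs $V_j$ and $V'_j$ nondegenerately for every $j$. To see this, put
$$\ell_j=V_j\cap(V'_{j-1})^\perp,\qquad \ell'_j=V'_j\cap V_{j-1}^\perp.$$
These are lines, and $\ell_i$ pairs nontrivially with $\ell'_j$ exactly when $i=j$. Choose $z_1>\dots>z_q>0$. Let $Z$ act by $z_j$ on $\ell_j$, by $-z_j$ on $\ell'_j$, and by zero on the orthogonal complement of these lines. The two stabilizers are then $\mathfrak p_Z$ and $\mathfrak p_{-Z}$.

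Now choose orthonormal vectors $h_1,\dots,h_q\in\mathbf H$ and $f_1,\dots,f_q\in\mathbf R^q$. For a unit quaternion $u$, put
$$V_j(u)=\operatorname{span}\{uh_a+f_a\mid a\le j\}.\tag{4.1}$$
The pairing of $V_j(u)$ with $V_j(u')$ has matrix
$$M_{ab}=\langle h_a,\bar uu'h_b\rangle-\delta_{ab},\qquad 1\le a,b\le j.$$
For quaternions $h$ and $w$, we have $\langle h,wh\rangle=\operatorname{Re}(w)|h|^2$. Hence
$$\sum_{a,b}M_{ab}t_at_b=\big(\operatorname{Re}(\bar uu')-1\big)\sum_at_a^2.$$
If $u\ne u'$, this quadratic form is negative definite, so $M$ is invertible. Thus (4.1) defines a transverse 3-sphere. We restrict it to an equator.

(iii) Write the split octonions as $\mathbf H\oplus\mathbf H$, with product
$$(a,b)(c,d)=(ac+\bar db,\ da+b\bar c).$$
The action on the imaginary part $\operatorname{Im}\mathbf H\oplus\mathbf H$ gives an inclusion $\mathfrak g_2\subset\mathfrak{so}(4,3)$. For each unit quaternion $u$, the map $(a,b)\mapsto(a,ub)$ is an automorphism.

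A regular element $Z\in\mathfrak g_2$ has seven distinct eigenvalues, because every difference of two weights is a multiple of a root. So $Z$ is regular in $\mathfrak{so}(4,3)$. Its chain of isotropic subspaces, like any such chain, equals $(V_j(1))$ for suitable orthonormal vectors $h_a$ and $f_a$. The orbit of $\mathfrak p_Z$ under the unit quaternions therefore maps to the transverse sphere (4.1).

It remains to check that two $\mathfrak g_2$-flags with transverse images are transverse. By the Bruhat decomposition, the pair is conjugate to $(\mathfrak p_Z,\mathfrak p_{wZ})$ for some $w$ in the Weyl group. If the images are opposite, then $Z$ and $-wZ$ lie in the same Weyl chamber of $\mathfrak{so}(4,3)$. They then lie in the same Weyl chamber of $\mathfrak g_2$, so the pair is transverse. ∎

We will use the isomorphisms
$$\mathfrak{sl}(2,\mathbf C)\cong\mathfrak{so}(3,1),\qquad\mathfrak{sp}(1,1)\cong\mathfrak{so}(4,1),\qquad\mathfrak{su}(2,2)\cong\mathfrak{so}(4,2).$$

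By Lemma 4.3, it remains to find, for each unobstructed pair with $\mathfrak g$ simple, a block containing a hyperbolic element $Z$ with $\Theta\subset\Theta(Z)$. A regular $Z$ works for every $\Theta$. Such a $Z$ exists whenever the block has the same real rank as $\mathfrak g$. In that case we say that the block has *full rank*.

### 4.2. Proof of Theorem 4.1 for $\mathfrak{sl}(n,\mathbf R)$

Here $\alpha_j\in\Theta(Z)$ if and only if the $j$-th and $(j+1)$-st eigenvalues of $Z$, in decreasing order, are different. We decompose $\mathbf R^n$ into summands of the following kinds, and let the sum of the corresponding blocks act on it.

| summand | block | eigenvalues |
|---|---|---|
| $\mathbf R^8$ | $\mathfrak{so}(4,4)$ | $\pm z_1,\dots,\pm z_4$ |
| $\mathbf R^7$ | $\mathfrak{so}(4,3)$ | $\pm z_1,\pm z_2,\pm z_3,0$ |
| $\mathbf R^6$ | $\mathfrak{so}(4,2)$ | $\pm z_1,\pm z_2,0,0$ |
| $\mathbf R^4$ | $\mathfrak{so}(3,1)$ | $\pm z,0,0$ |
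| $\mathbf C^2$ | $\mathfrak{sl}(2,\mathbf C)$ | $z,z,-z,-z$ |
| $\mathbf R$ | $0$ | $0$ |

The parameters can be chosen freely, and we always take them positive and pairwise distinct. In each case below, the summands that are not mentioned are copies of $\mathbf R^8$.

*Case $n\equiv0,1,7\bmod8$.* Use no further summand, one copy of $\mathbf R$, or one copy of $\mathbf R^7$, respectively. The resulting $Z$ is regular.

*Case $n\equiv2,6\bmod8$.* Use two copies of $\mathbf R$, or one copy of $\mathbf R^6$, respectively. Then $\Theta(Z)=\Delta\setminus\{\alpha_{n/2}\}$, which contains every unobstructed $\Theta$.

*Case $n\equiv3,4,5\bmod8$.* An unobstructed $\Theta$ omits $\alpha_j$ and $\alpha_{n-j}$ for some $j\le\lfloor n/2\rfloor$. We arrange that
$$\Theta(Z)=\Delta\setminus\{\alpha_j,\alpha_{n-j}\}.$$

If $j=\lfloor n/2\rfloor$, use $\mathbf R\oplus\mathbf R\oplus\mathbf R$, or $\mathbf R^4$, or $\mathbf R^4\oplus\mathbf R$, respectively. The only repeated eigenvalue is zero. Its multiplicity is two if $n$ is even and three if $n$ is odd, as required.

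If $j<\lfloor n/2\rfloor$, use one copy of $\mathbf C^2$. Its complement has dimension $n-4\equiv7,0,1\bmod8$. By the first case, we can give the complement distinct eigenvalues, of which $\lfloor n/2\rfloor-2$ are positive. Choose the parameter $z$ on $\mathbf C^2$ so that exactly $j-1$ of these exceed it. Then $z$ occupies the positions $j$ and $j+1$, and $-z$ occupies the positions $n-j$ and $n-j+1$.

### 4.3. Proof of Theorem 4.1 for $\mathfrak{so}(p,q)$

Assume $p\ge q$, and write $q=4a+r$ with $0\le r\le3$. In the standard coordinates on $\mathfrak a$, we have $\alpha_j=z_j-z_{j+1}$ for $j<q$. The last root is $\alpha_q=z_q$ if $p>q$, and $\alpha_q=z_{q-1}+z_q$ if $p=q$. The blocks below come from orthogonal decompositions of $\mathbf R^{p,q}$. We take the nonzero coordinates of $Z$ positive and pairwise distinct.

If $r=0$, the block $\mathfrak{so}(4,4)^a$ has full rank. If $r>0$ and $p\ge4a+4$, the block $\mathfrak{so}(4,4)^a\oplus\mathfrak{so}(4,r)$ has full rank. Six cases remain.

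| $(p-4a,r)$ | block | vanishing coordinates | $\Theta(Z)$ |
|---|---|---|---|
| $(3,1)$ | $\mathfrak{so}(4,4)^a\oplus\mathfrak{so}(3,1)$ | none | $\Delta$ |
| $(2,1)$ | $\mathfrak{so}(4,4)^a$ | $z_q$ | $\Delta\setminus\{\alpha_q\}$ |
| $(3,2)$ | $\mathfrak{so}(4,4)^a\oplus\mathfrak{so}(3,1)$ | $z_q$ | $\Delta\setminus\{\alpha_q\}$ |
| $(1,1)$ | $\mathfrak{so}(4,4)^a$ | $z_q$ | $\Delta$ |
| $(2,2)$ | $\mathfrak{so}(4,4)^a$ | $z_{q-1},z_q$ | $\Delta\setminus\{\alpha_{q-1},\alpha_q\}$ |
| $(3,3)$ | $\mathfrak{so}(4,4)^{a-1}\oplus\mathfrak{so}(4,3)\oplus\mathfrak{so}(3,4)$ | $z_q$ | $\Delta$ |

In the last three rows we may assume $a\ge1$. Indeed, $\mathfrak{so}(1,1)$ and $\mathfrak{so}(2,2)$ are not simple, and $\mathfrak{so}(3,3)\cong\mathfrak{sl}(4,\mathbf R)$ was treated in §4.2. The roots missing from $\Theta(Z)$ are exactly those in rows (b) and (d) of Table 1.

### 4.4. Proof of Theorem 4.1 for complex algebras and the other classical algebras

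*Complex simple algebras.* A principal $\mathfrak{sl}(2,\mathbf C)$ is a block, and its nonzero hyperbolic elements are regular.

*The algebras $\mathfrak{sl}(n,\mathbf H)$.* Use the principal $\mathfrak{sl}(2,\mathbf C)$ of the subalgebra $\mathfrak{sl}(n,\mathbf C)$. It contains a real diagonal matrix with distinct entries, which is regular in $\mathfrak{sl}(n,\mathbf H)$.

*The algebras $\mathfrak{sp}(p,q)$, $p\ge q$.* The block $\mathfrak{sp}(1,1)^q$ has full rank.

*The algebras $\mathfrak{sp}(2q,\mathbf R)$.* The real part of the complex symplectic form on $\mathbf C^2$ gives an inclusion $\mathfrak{sl}(2,\mathbf C)\subset\mathfrak{sp}(4,\mathbf R)$. Take $\lfloor q/2\rfloor$ copies of this block. We obtain $Z=(z_1,z_1,z_2,z_2,\dots)$, with a final zero if $q$ is odd. For $z_1>z_2>\dots>0$, the set $\Theta(Z)$ consists of all $\alpha_j$ with $j$ even. It contains every unobstructed $\Theta$.

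*The algebras $\mathfrak{su}(p,q)$, $p\ge q$.* If $q=2a$, the block $\mathfrak{su}(2,2)^a$ has full rank. If $q=2a+1$ and $p>q$, the block $\mathfrak{su}(2,2)^a\oplus\mathfrak{su}(2,1)$ has full rank.

If $p=q=2a+1$, the block $\mathfrak{su}(2,2)^a$ contains $Z=(z_1,\dots,z_{q-1},0)$ with $z_1>\dots>z_{q-1}>0$. The only simple root that vanishes on $Z$ is the long root $2z_q$.

*The algebras $\mathfrak{so}^*(2n)$, $n\ge3$.* Put $q=\lfloor n/2\rfloor$. The subalgebra $\mathfrak{su}(n-q,q)$ has the same real rank. By the preceding case, it contains a block of full rank unless $n=2q$ with $q$ odd.

In that remaining case, the two algebras have the same restricted roots $\pm z_i\pm z_j$ and $\pm2z_i$. The element $Z$ constructed above therefore omits only the long simple root.

### 4.5. Proof of Theorem 4.1 for the exceptional real forms

The root spaces of a closed symmetric subsystem of the restricted roots generate a semisimple subalgebra. Its Cartan subspace is spanned by the coroots of the subsystem, and its multiplicities are inherited from $\mathfrak g$. We use this to identify the subalgebras below.

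*The algebras $\mathfrak g_{2(2)}$ and $\mathfrak f_{4(-20)}$.* These are blocks by Lemma 4.4.

*The algebras $\mathfrak f_{4(4)}$, $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$ and $\mathfrak e_{8(-24)}$.* The restricted root system has type $F_4$. The long roots have multiplicity one and form a subsystem of type $D_4$. They give a block $\mathfrak{so}(4,4)$ of full rank.

*The algebra $\mathfrak e_{8(8)}$.* The subsystem $D_4+D_4\subset D_8\subset E_8$ gives a block $\mathfrak{so}(4,4)^2$ of full rank.

*The algebra $\mathfrak e_{6(-26)}$.* The restricted root system has type $A_2$ and multiplicity eight. A pair of opposite roots gives the block $\mathfrak{so}(9,1)$. Every coroot of $A_2$ is regular, so this block contains a regular element.

*The algebra $\mathfrak e_{6(-14)}$.* The restricted root system has type $BC_2$. The roots $\pm z_1\pm z_2$ have multiplicity six, and the roots $\pm2z_i$ have multiplicity one. Together they give $\mathfrak{so}(8,2)$, which contains the block $\mathfrak{so}(4,2)$ of full rank.

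*The algebra $\mathfrak e_{7(-25)}$.* The restricted root system has type $C_3$. The roots $\pm z_1\pm z_2$, $\pm2z_1$ and $\pm2z_2$ give $\mathfrak{so}(10,2)$, which contains $\mathfrak{so}(4,2)$. This block contains $Z=(2,1,0)$. The only simple root that vanishes on $Z$ is the long root.

*The algebra $\mathfrak e_{6(6)}$.* The roots
$$\alpha_4,\qquad\alpha_3+\alpha_4+\alpha_5,\qquad\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$$
are mutually orthogonal, and each pairs to $-1$ with $\alpha_2^\vee$. Together with $\alpha_2$, they form a base of a subsystem of type $D_4$. All four roots are fixed by the diagram automorphism, so their coroots span its four-dimensional fixed space. This space contains the regular element $\rho^\vee$.

*The algebra $\mathfrak e_{7(7)}$.* The roots
$$\alpha_3,\qquad\alpha_2+\alpha_3+2\alpha_4+\alpha_5,\qquad\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+2\alpha_6+\alpha_7$$
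are mutually orthogonal, and each pairs to $-1$ with $\alpha_1^\vee$. Together with $\alpha_1$, they form a base of a subsystem of type $D_4$.

All four roots are orthogonal to $\alpha_2$, $\alpha_5$ and $\alpha_7$. Their coroots therefore span the common kernel of these three simple roots. This kernel contains a dominant element $Z$ with
$$\Theta(Z)=\{\alpha_1,\alpha_3,\alpha_4,\alpha_6\},$$
and this set contains every unobstructed $\Theta$.

We have now treated every noncompact simple real Lie algebra, and Theorem 4.1 is proved. ∎

## 5. Proofs of Theorems A and C

*Proof of Theorem C.* Theorem 2.3 gives (1) ⇒ (2), and Proposition 2.2 gives (2) ⇒ (3). By Propositions 3.1 and 3.2, statement (3) implies both (4) and (5).

Each of (4) and (5) implies (6). For (5), this is because $S^2$ does not embed in $S^1$. For (4), consider the equator of a transverse 2-sphere. Every neighborhood of the equator contains other points of the sphere, and these are transverse to the whole equator.

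Finally, Theorem 4.1 gives (6) ⇒ (1). ∎

*Proof of Theorem A and Corollary B.* Theorem A follows from the equivalence of (1), (4) and (6), together with the observation about the equator. Corollary B follows because row (f) is the only row of Table 1 that contains non-split algebras. ∎

## 6. Some further remarks

Outside row (g), the word "locally" can be removed from Theorem A. The argument is that of Pozzetti–Tsouvalas [PT].

**Proposition 6.1.** *Suppose that some simple ideal of $\mathfrak g$, with its part of $\Theta$, appears in rows (a)–(f). Then no flag is transverse to every point of a transverse circle in $\mathcal F_\Theta$.*

*Proof.* Projecting to that factor, we may assume that $\mathfrak g$ is simple. Let $V$, $\omega$ and $\xi$ be as in Lemma 2.4. Parametrize the circle by $c:[0,1]\to\mathcal F_\Theta$, with $c(0)=c(1)$ and $c$ otherwise injective. Lift $\xi\circ c$ to a path $v$ in $V\setminus\{0\}$. Then $v(1)=\lambda v(0)$ for some real $\lambda\neq0$.

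The function $\omega(v(s),v(t))$ does not vanish on the connected set $\{0\le s<t\le1\}\setminus\{(0,1)\}$. Its values at $(0,\tfrac12)$ and $(\tfrac12,1)$ differ by the factor $-\lambda$. Hence $\lambda<0$.

Let $y$ be any flag, and let $w$ span $\xi(y)$. Since $\lambda<0$, the function $\omega(w,v(t))$ vanishes at some $t$. Then $y$ is not transverse to $c(t)$. ∎

**Remark 6.2.** Kassel and Nolte [KN, §1.5] observed that row (g) contains the only known cases in which Anosov subgroups are forced to be virtually free or surface groups for a reason other than a symplectic representation. By Theorem C, no further such case can arise from transverse circles, in any real semisimple group. We do not determine whether transverse circles are always globally maximal in row (g).

## References

[B] N. Bourbaki, *Lie Groups and Lie Algebras*, Chapters 4–6 and 7–9, Springer.

[BK] M. Bonk and B. Kleiner, *Quasi-hyperbolic planes in hyperbolic groups*, Proc. Amer. Math. Soc. 133 (2005).

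[D] S. Dey, *On Borel Anosov subgroups of* $\mathrm{SL}(d,\mathbf R)$, arXiv:2208.02109.

[DGR] S. Dey, Z. Greenberg and J. M. Riestenberg, *Restrictions on Anosov subgroups of* $\mathrm{Sp}(2n,\mathbf R)$, Trans. Amer. Math. Soc. 377 (2024).

[ER] P. Evans and J. M. Riestenberg, *Transverse spheres in flag manifolds*, arXiv:2507.19306.

[FRS] S. Friedland, J. W. Robbin and J. H. Sylvester, *On the crossing rule*, Comm. Pure Appl. Math. 37 (1984).

[GW] O. Guichard and A. Wienhard, *Anosov representations: domains of discontinuity and applications*, Invent. Math. 190 (2012).

[H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[KB] I. Kapovich and N. Benakli, *Boundaries of hyperbolic groups*, Contemp. Math. 296 (2002).

[KN] F. Kassel and A. Nolte, *Topological aspects of Anosov representations*, arXiv:2612.51195.

[KT] C. Kineider and R. Troubat, *Connected components of the space of triples of transverse partial flags in* $\mathrm{SO}_0(p,q)$ *and Anosov representations*, preprint, 2024.

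[L] F. Labourie, *Anosov flows, surface groups and curves in projective space*, Invent. Math. 165 (2006).

[M] J. C. Mairhuber, *On Haar's theorem concerning Chebychev approximation problems having unique solutions*, Proc. Amer. Math. Soc. 7 (1956).

[vMW] J. van Mill and E. Wattel, *Selections and orderability*, Proc. Amer. Math. Soc. 83 (1981).

[N] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[PT] M. B. Pozzetti and K. Tsouvalas, *On projective Anosov subgroups of symplectic groups*, Bull. Lond. Math. Soc. 56 (2024).

[T] K. Tsouvalas, *On Borel Anosov representations in even dimensions*, Comment. Math. Helv. 95 (2020).
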